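# Output-Sensitive Nominal Unification and the Quadratic Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nominal unification can be decided in quadratic time by translating it into higher-order pattern unification. The translation charges every occurrence of a variable for all the atoms of the problem. We show that it suffices to pay for the atoms that the variable is forced to contain. A solvable problem of size $n$ is solved in deterministic time $O(n+\Phi\log n)$, where $\Phi$ is the number of distinct free atoms in the values of the variables, summed over their occurrences and minimized over all solutions. An analogous bound holds for unsolvable problems, and the algorithm is never worse than quadratic. We also prove that the exponent two is optimal in the worst case, unless quantified Boolean circuits can be evaluated exponentially faster than by exhaustive search. This holds even without swappings or freshness equations, and when every variable occurs exactly twice.

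## 1. Introduction

*Nominal terms* describe syntax with binders by means of two kinds of names: *atoms*, which can be abstracted, and *variables*, which can be instantiated. Instantiation may place an atom under one of its binders. *Nominal Unification* asks whether some instantiation makes given pairs of terms $\alpha$-equivalent.

Urban, Pitts and Gabbay [2004] introduced the problem and proved it decidable, and Calvès and Fernández [2008] gave a polynomial algorithm. Levy and Villaret [2010a] reduced it to Higher-Order Pattern Unification. Consider a problem of size $n$ with $k$ atoms and $v$ occurrences of variables. Their translation applies every variable to all the atoms, so it has size $O(n+vk)$ once the equations are merged into one. With the linear algorithm of Qian [1996], this gives time $O(n+vk)\subseteq O(n^2)$.

Direct quadratic algorithms were found by Calvès and Fernández [2010a] and by Levy and Villaret [2010b], and were given a common presentation by Calvès [2013]. Linear algorithms exist for matching against ground terms [Calvès and Fernández 2010b] and for $\alpha$-equivalence of shared $\lambda$-terms [Condoluci et al. 2019]. A workshop paper [Ma et al. 2018] announces an almost linear bound for nominal unification. However, Condoluci et al. still give the quadratic bound as the best known, and Section 7 shows that an almost linear algorithm for all problems would decide satisfiability of circuits with $N$ inputs in about $2^{N/2}$ steps.

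This paper has two results. The first replaces the product $vk$ by a measure of the solution. Count the distinct free atoms in the value of each occurrence of a variable, and let $\Phi$ be the least total over all solutions. We solve every solvable problem in deterministic time
$$O\big(n+\min\{\Phi\log n,\ vk\}\big).$$
For unsolvable problems the same holds with a quantity $\Psi$, read off the underlying first-order problem, in place of $\Phi$. This contains the bound of Levy and Villaret, with a proof that does not depend on Qian's algorithm. It is $O(n\log n)$ in each of the following cases:

1. some solution gives every variable a bounded number of free atoms, even if that solution is exponentially large;
2. some solution instantiates the problem to one of linear size;
3. no variable is repeated.

Our bound is still quadratic in the worst case, and the second result explains why. An algorithm running in time $O(n^{2-\varepsilon})$ would evaluate quantified Boolean circuits with $N$ inputs and $g$ gates in time $2^{(1-\varepsilon/2)N}g^{O(1)}$. We do not assume the Exponential Time Hypothesis or its strong form for bounded-width clauses, whose refutation has recently been announced (see [MIT Hardness Group et al. 2026]). Our assumption follows from the hardness of satisfiability for clauses of unrestricted width, which Kundu et al. [2026] list among the hypotheses not known to be ruled out.

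Several ingredients come from earlier work. Solving the first-order part of the problem separately, with the algorithm of Paterson and Wegman [1978], is an idea of Calvès and Fernández [2010a], also used by Condoluci et al. Applying a variable to a list of atoms, and the elimination of freshness equations, are due to Levy and Villaret [2010a]. Maziarz et al. [2021] separate the structure of a term from its free names. Our tours are a variant of Euler tours of trees [Tarjan and Vishkin 1985]. The lower bound uses the commutator simulation of Barrington [1989], applied to circuits over groups by Beaudry et al. [1997], and the splitting of variables of Williams [2005]. Basing quadratic lower bounds on models stronger than clauses follows Abboud et al. [2016]. What is new is the evaluation of renamings one atom at a time along tours, the linear-time check of the result, and the encoding of a product of permutations by equations of constant size.

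Section 2 fixes the definitions, and Section 3 gives examples. Section 4 removes freshness equations and solves the first-order part. Section 5 constructs the tours, and Section 6 presents and analyzes the algorithm. Section 7 proves the lower bound, and Section 8 concludes.

## 2. Preliminaries

### 2.1 Nominal Unification

We use the sorted nominal terms of [Urban et al. 2004; Levy and Villaret 2010a]:
$$t::=f(t_1,\dots,t_m)\mid a\mid a.t\mid \pi\cdot X .$$
Here $a$ is an atom, $X$ is a variable, and $\pi$ is a permutation written as a list of swappings. All permutations respect sorts, and they are composed from right to left. A *problem* $P$ is a finite set of equality equations $s\approx^? t$ and freshness equations $a\,\#^?\,t$. A *unifier* is a pair $\langle\nabla,\sigma\rangle$ such that $\nabla\vdash\sigma(s)\approx\sigma(t)$ and $\nabla\vdash a\,\#\,\sigma(t)$, respectively.

We write $n$ for the number of symbols of $P$, swappings included, $k$ for its number of distinct atoms, and $v$ for its number of occurrences of variables. Algorithms run on a random-access machine with words of $O(\log n)$ bits, and symbols are numbered by integers of magnitude $O(n)$.

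For every sort of variable we add a formal constant $\Box$, which is not an atom. A *ground term* is a term without variables over the extended signature. On ground terms $\approx$ is ordinary $\alpha$-equivalence, and $\mathrm{fa}(t)$ is the set of free atoms of $t$.

**Definition 2.1.** A *ground solution* of $P$ is a substitution $\theta$ of ground terms for its variables such that $\theta(s)\approx\theta(t)$ for all equality equations and $a\notin\mathrm{fa}(\theta(t))$ for all freshness equations. Its *weight* is the sum of $|\mathrm{fa}(\theta(X))|$ over all occurrences $\pi\cdot X$ in $P$. The least weight of a ground solution is denoted by $\Phi$.

**Lemma 2.2.** *A problem has a unifier if, and only if, it has a ground solution.*

*Proof.* Given a unifier $\langle\nabla,\sigma\rangle$, replace every suspension in every $\sigma(X)$ by $\Box$. The derivations remain valid, since the rules for suspensions become $\Box\approx\Box$ and $a\,\#\,\Box$.

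Given a ground solution $\theta$, replace $\Box$ by a new variable $Z$ of the same sort, and put $a\,\#\,Z$ in $\nabla$ for every atom $a$ of $P$ or $\theta$. The ground derivations only swap such atoms. For such atoms and permutations, $\nabla\vdash\pi\cdot Z\approx\pi'\cdot Z$ and $\nabla\vdash a\,\#\,\pi\cdot Z$ always hold. Hence the derivations lift. ∎

**Definition 2.3.** The *skeleton* $\mathrm{sk}(t)$ is the first-order term obtained by replacing every atom leaf by a constant $*$, every abstraction by a unary symbol, and every $\pi\cdot X$ by $X$. The skeleton of $P$ consists of the skeletons of its equality equations. If it has a most general unifier $\mu$, we let $\Psi$ be the sum, over all occurrences $\pi\cdot X$ in $P$, of
$$\min\{k,\ \text{number of occurrences of } * \text{ in }\mu(X)\}.$$
Otherwise $\Psi=0$. In both cases $\Psi\le vk$.

### 2.2 Similar Terms

We use two standard descriptions of $\alpha$-equivalence. First, two ground terms are equivalent exactly when they have the same skeleton, the same leaves are bound by abstractions at the same positions, and the remaining atom leaves carry the same atoms. In particular, $\rho\cdot t\approx t$ if $\rho$ fixes $\mathrm{fa}(t)$ pointwise. Second, whether or not $a=b$,
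$$a.s\approx b.t\quad\text{iff}\quad (a\,b)\cdot s\approx t\ \text{ and }\ b\notin\mathrm{fa}(a.s).\tag{1}$$

Ground terms $s,t$ are *similar*, written $s\simeq t$, if $\rho\cdot s\approx t$ for some permutation $\rho$. This is an equivalence relation. The restriction of $\rho$ to $\mathrm{fa}(s)$ sends the atom at each free leaf of $s$ to the atom at the same position of $t$. It is therefore independent of the choice of $\rho$, and we call it the *renaming* from $s$ to $t$.

Let $L(t)$ list the free atoms of $t$, without repetitions, in the order of their leftmost free occurrences.

**Lemma 2.4.** *If $s\simeq t$, then:*

1. *the renaming from $s$ to $t$ maps $L(s)$ to $L(t)$, and for every $\rho$ we have $\rho\cdot s\approx t$ iff $\rho L(s)=L(t)$;*
2. *subterms of $s$ and $t$ at the same position are similar.*

*Moreover, given a reusable array indexed by atoms, $L(t)$ can be computed, and similarity of two terms can be tested, in time linear in the size of the terms.*

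*Proof.* Statement 1 follows from the description by positions. Statement 2 follows by induction, using (1).

For the last claim, traverse the term while keeping a stack of enclosing abstractions for each atom. This finds $L(t)$. Replace each bound leaf by the preorder number of its binder, replace each free leaf by its sort and its rank in $L(t)$, and erase the names at abstractions. Two terms of the same sort are similar exactly when the results coincide. Only the array entries that were touched need to be reset. ∎

For a ground term $s$, let $\lfloor s\rfloor=H(L(s))$, where $H$ is a new symbol available at every arity and sort. Contexts are filled literally, so that atoms may be captured.

**Lemma 2.5.** *Let $K,K'$ be ground contexts with $m$ holes at the same positions, and let $s_i\simeq s_i'$ for $i=1,\dots,m$. Then:*

1. $L(K[s_1,\dots,s_m])=L(K[\lfloor s_1\rfloor,\dots,\lfloor s_m\rfloor])$;
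2. $K[s_1,\dots,s_m]\simeq K'[s'_1,\dots,s'_m]$ *iff* $K[\lfloor s_1\rfloor,\dots,\lfloor s_m\rfloor]\simeq K'[\lfloor s'_1\rfloor,\dots,\lfloor s'_m\rfloor]$.

*Proof.* The list of a term is determined by its head and the lists of its arguments, and $L(\lfloor s\rfloor)=L(s)$. This gives 1.

For 2, we show by induction on $K$ that a permutation $\rho$ witnesses the first similarity iff it witnesses the second. For a hole, both conditions say $\rho L(s_i)=L(s'_i)$, by Lemma 2.4. If the skeletons of $K$ and $K'$ have different heads, both fail. Atoms and applications are immediate. For abstractions, (1) says that $\rho\cdot(a.t)\approx b.t'$ iff $(\rho(a)\ b)\rho\cdot t\approx t'$ and $b\notin\rho(\mathrm{fa}(a.t))$. The induction hypothesis applies to the first condition, and statement 1 to the second. ∎

## 3. Three Examples

**Example 3.1.** Consider the equation
$$a_1.a_2.\cdots a_m.\,h(X_1,\dots,X_m)\ \approx^?\ a_m.a_1.\cdots a_{m-1}.\,h\big(g(a_m),f(X_1,X_1),\dots,f(X_{m-1},X_{m-1})\big).$$
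Its solution maps $X_i$ to a complete binary tree with $2^{i-1}$ leaves $g(a_i)$. The equation has size $\Theta(m)$, and its translation into patterns has size $\Theta(m^2)$. Every variable has just one free atom, so $\Phi=3m-2$, and our algorithm takes time $O(m\log m)$. Notice that we must find out which atom this is. Following all $m$ candidates through the problem would again take quadratic time.

**Example 3.2.** The equation $a.b.f(X,b)\approx^? b.a.f(a,X)$ comes from the quiz of Urban et al. [2004]. The leaf $a$ on the right is bound by the second abstraction. So the occurrence of $X$ that faces it must have the list of free atoms $\langle b\rangle$. Likewise, the other occurrence must have the list $\langle a\rangle$. The lists differ, and there is no solution. Our algorithm always works in this way: it computes lists that are forced, and then checks that they are consistent.

**Example 3.3.** The equation $a.b.c.f(U_1,U_2)\approx^? b.c.a.f(V_1,V_2)$ forces $V_i\approx\rho\cdot U_i$, where $\rho$ is the cycle $a\mapsto b\mapsto c\mapsto a$. Adding $V_1\approx^? U_2$ forces $V_2\approx\rho^2\cdot U_1$. We have copied a permutation and multiplied the copies, at an additional cost that does not depend on the number of atoms. This is the origin of the lower bound.

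## 4. Removing Freshness Equations and Names

Following [Levy and Villaret 2010a, Section 4], we replace each $a\,\#^?\,t$ by $a.b.t\approx^? b.b.t$, using one new atom $b$ for each sort. By (1), the ground solutions do not change. The new equations have trivial skeletons, so $n$, $k$, $v$, $\Phi$ and $\Psi$ grow by at most a constant factor. From now on, $P$ has only equality equations.

A *node* is an occurrence of a subterm in $P$. The sides of the equations are the *roots*. Suspensions are *flexible* nodes and have no children. All other nodes are *rigid*.

**Definition 4.1.** Let $\sim$ be the least equivalence on nodes that relates

1. the two sides of each equation,
2. any two occurrences of the same variable, and
3. the $i$-th children of any two related rigid nodes.

The class of $u$ is written $[u]$. A class is *rigid* if it contains a rigid node, and *open* otherwise. The relation *below* on classes is the transitive closure of "contains a child of a node of".

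We use the following result of Paterson and Wegman [1978]. The skeleton is unifiable exactly when equivalent rigid nodes have the same skeleton symbol and the relation *below* is acyclic. This can be decided in time $O(n)$, and in the positive case $\sim$ is computed within the same time. For the most general unifier $\mu$, the term $\mu(\mathrm{sk}(u))$ depends only on $[u]$, and it is a variable exactly when $[u]$ is open.

The skeleton of a ground solution unifies the skeleton of $P$. Hence we reject if $\mu$ does not exist, and we assume from now on that it does.

Let $\ell(u)$ be the number of occurrences of $*$ in $\mu(\mathrm{sk}(u))$, and let $B(u)=\min\{k,\ell(u)\}$. Both depend only on $[u]$. All the values $B(u)$ are computed bottom-up in time $O(n)$, by truncating sums at $k$. Their sum over the flexible nodes is $\Psi$.

**Lemma 4.2.** *If $\theta$ is a ground solution and $u\sim u'$, then $\theta(u)\simeq\theta(u')$.*

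*Proof.* Having similar values is an equivalence on nodes. It clearly satisfies conditions 1 and 2 of Definition 4.1, and it satisfies condition 3 by Lemma 2.4. ∎

**Lemma 4.3.** *A solvable problem has a ground solution $\theta$ of weight $\Phi$ such that $\theta(u)$ has exactly $\ell(u)$ atom leaves, for every node $u$.*

*Proof.* Let $\theta'$ have weight $\Phi$. The skeleton of $\theta'(X)$ is an instance of $\mu(X)$. Obtain $\theta(X)$ from $\theta'(X)$ by putting $\Box$ at the positions where $\mu(X)$ has a variable. Then $\theta(u)$ is obtained from $\theta'(u)$ by putting $\Box$ at the variable positions of $\mu(\mathrm{sk}(u))$. These positions are the same for both sides of an equation, so $\theta$ is a solution. It has the required number of atom leaves, and no variable has gained a free atom. ∎

## 5. Tours and Renamings

We now arrange every class in a cycle, in such a way that the renaming between consecutive nodes is easy to evaluate.

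A *group* is either the pair of sides of an equation, or the set of $i$-th children of all rigid nodes of a class, for a fixed $i$. The groups partition the nodes, and each group lies within a class. List the occurrences of each variable, and join the groups of consecutive occurrences by an edge.

The connected components of this graph are exactly the classes. Indeed, they define an equivalence contained in $\sim$ that satisfies the three conditions of Definition 4.1.

Choose a spanning forest of the graph. Each of its edges is a pair of occurrences of one variable, which we regard as a transposition of nodes. Let $\tau$ be the product of these transpositions, in any order. Then $\tau$ fixes rigid nodes, and it maps each flexible node to an occurrence of the same variable.

**Lemma 5.1.** *In time $O(n)$ we can construct a permutation $\mathrm{nx}$ of the nodes such that:*

1. *the cycles of $\mathrm{nx}$ are the groups;*
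2. *the cycles of $\gamma=\mathrm{nx}\circ\tau$ are the classes;*
3. *if $u$ is rigid and $u^+$ denotes the first rigid node among $\gamma(u),\gamma^2(u),\dots$, then $\mathrm{nx}$ maps the $i$-th child of $u$ to the $i$-th child of $u^+$.*

*Proof.* Let $\mathrm{nx}$ exchange the two sides of each equation, and process the classes from the top down. When a class $C$ is reached, $\mathrm{nx}$ is already defined on $C$, and its cycles there are the groups of $C$.

Multiplying a permutation by a transposition of elements of two different cycles merges these cycles. The chosen edges form a spanning tree on the groups of $C$, so $\gamma$ is a single cycle on $C$. Therefore $u\mapsto u^+$ is a single cycle on the rigid nodes of $C$, if there are any. Now statement 3 defines $\mathrm{nx}$ on their children, with one cycle for each group. The work is linear in the number of nodes of $C$ and their children. ∎

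**Definition 5.2.** The cycles of $\gamma$ are called *tours*. A rigid node $z$ is a *junction* if $\mathrm{nx}(z)$ is flexible. Its *run* is the sequence $\gamma(z),\dots,\gamma^{r_z}(z)$ of flexible nodes that precede $z^+$. For any node $u$, we write $\mathrm{jn}(u)$ for its nearest proper ancestor that is a junction, if there is one.

The runs partition the flexible nodes of the rigid classes. In particular, there are at most $v$ junctions. A rigid node $u$ that is not a junction satisfies $u^+=\mathrm{nx}(u)$.

Given a ground solution $\theta$ and nodes $u\sim u'$, let $R_{u,u'}$ be the renaming from $\theta(u)$ to $\theta(u')$. It exists by Lemma 4.2. We have $R_{u',u''}\circ R_{u,u'}=R_{u,u''}$. If $u=\pi\cdot X$ and $u'=\pi'\cdot X$, then $R_{u,u'}$ is a restriction of $\pi'\pi^{-1}$.

**Lemma 5.3.** *Let $\theta$ be a ground solution, let $c\in\mathrm{fa}(\theta(u))$, and let $d=R_{u,\mathrm{nx}(u)}(c)$. Consider the proper ancestors of $u$ up to and including $\mathrm{jn}(u)$, or all of them if $\mathrm{jn}(u)$ is undefined.*

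1. *If one of them is an abstraction of $c$, and $y$ is the nearest such, then $d$ is the atom abstracted at $y^+$.*
2. *If none is, and $\mathrm{jn}(u)$ is undefined, then $d=c$.*
3. *If none is, and $\mathrm{jn}(u)=z$, then $c\in\mathrm{fa}(\theta(z))$ and $d=R_{z,z^+}(c)$.*

*Proof.* By induction on the depth of $u$. If $u$ is a root, then $\theta(u)\approx\theta(\mathrm{nx}(u))$, and statement 2 holds.

Otherwise, $u$ is the $i$-th child of some node $y$, and $\mathrm{nx}(u)$ is the $i$-th child of $y^+$. Let $\omega$ be the position of a free occurrence of $c$ in $\theta(u)$. Then $d$ is the atom at position $i\omega$ of $\theta(y^+)$.

If $y$ abstracts $c$, then the leaf $i\omega$ of $\theta(y)$ is bound at the top. The same holds in the similar term $\theta(y^+)$, which gives statement 1.

If not, that leaf is free, so $c\in\mathrm{fa}(\theta(y))$ and $d=R_{y,y^+}(c)$. When $y$ is a junction, this is statement 3. When it is not, we have $y^+=\mathrm{nx}(y)$ and $\mathrm{jn}(y)=\mathrm{jn}(u)$, and we apply the induction hypothesis to $y$. ∎

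The lemma lets us evaluate renamings without knowing $\theta$.

**Definition 5.4.** Every junction $z$ has a table $M_z$, initially empty. We define three procedures.

- $\mathrm{Next}(u,c)$ determines which of the three cases of Lemma 5.3 applies. It returns the atom abstracted at $y^+$ in case 1, the atom $c$ in case 2, and $\mathrm{Jump}(\mathrm{jn}(u),c)$ in case 3.
- $\mathrm{Step}(u,c)$ returns $\mathrm{Next}(u,c)$ if $u$ is rigid. If $u=\pi\cdot X$ and $\tau(u)=\pi'\cdot X$, it returns $\mathrm{Next}(\tau(u),\pi'\pi^{-1}(c))$.
- $\mathrm{Jump}(z,c)$ returns $M_z[c]$ if this entry exists. Otherwise, if $M_z$ already has $B(z)$ entries, the whole algorithm rejects. Otherwise, it sets $d:=c$, executes $d:=\mathrm{Step}(u,d)$ for $u=z,\gamma(z),\dots,\gamma^{r_z}(z)$ in turn, stores $M_z[c]:=d$, and returns $d$.

A call to Jump at $z$ only leads to calls to Jump in classes strictly above $[z]$. Hence the procedures terminate, and two calls at the same junction are never active together. They preserve the sort of the atom, because equivalent nodes have the same sort. These facts hold even if $P$ is unsolvable.

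**Lemma 5.5.** *Let $\theta$ be as in Lemma 4.3. Say that a call with arguments $(u,c)$ is* proper *if $c$ is an atom of $P$ and $c\in\mathrm{fa}(\theta(u))$. In any sequence of proper calls, all recursive calls are proper and none rejects. Moreover,*
$$\mathrm{Next}(u,c)=R_{u,\mathrm{nx}(u)}(c),\qquad \mathrm{Step}(u,c)=R_{u,\gamma(u)}(c),\qquad \mathrm{Jump}(z,c)=R_{z,z^+}(c).$$

*Proof.* The procedures only produce atoms of $P$. Properness and the three equalities follow by induction on the execution, from Lemma 5.3 and the composition of renamings.

Thus every key looked up in $M_z$ is an atom of $P$ that is free in $\theta(z)$. There are at most $\min\{k,\ell(z)\}=B(z)$ such atoms. So the table is not full when a new key arrives. ∎

## 6. The Unification Algorithm

Computing $L(\theta(u))$ for every node $u$ could take quadratic time, even for a problem without variables. We compute these lists only near the variables and at the roots.

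A *cut node* is a root, or one of $x$, $\mathrm{nx}(x)$ and $\mathrm{nx}^{-1}(x)$ for a flexible node $x$. In particular, junctions are cut nodes. A *start node* is a junction or a rigid root.

For a start node $z$, traverse $z$ and $z^+$ in parallel, stopping at each pair of nodes of which at least one is flexible. By Lemma 5.1, every pair below the first has the form $(p,\mathrm{nx}(p))$. If both nodes are rigid, the pair equals $(p,p^+)$, so they have the same skeleton symbol and the traversal can continue. If not, both are cut nodes.

For every rigid node $p$, the pair $(p,p^+)$ is reached in the traversal of the nearest start node at or above $p$. Every node is the first component of at most one pair that is not at the top of a traversal.

**Definition 6.1.** After the constructions of Sections 4 and 5, the algorithm has two phases.

*Phase 1* computes a list $\Lambda(u)$ for each cut node $u$. It processes the classes from the bottom up. In an open class all the lists are empty. In a rigid class it performs two steps.

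- **(a)** For each rigid cut node $u$, let $\hat u$ be the term $u$ with each topmost cut node $p$ strictly below $u$ replaced by $H(\Lambda(p))$. Set $\Lambda(u)=L(\hat u)$.
- **(b)** For each junction $z$, and for $u=z,\gamma(z),\dots,\gamma^{r_z-1}(z)$ in turn, obtain $\Lambda(\gamma(u))$ by applying $\mathrm{Step}(u,\cdot)$ to each entry of $\Lambda(u)$.

*Phase 2* accepts if the following conditions hold, and rejects otherwise.

- **(C1)** No list has a repetition, and $\Lambda(s)=\Lambda(t)$ for every equation $s\approx^? t$.
- **(C2)** For consecutive occurrences $x=\pi\cdot X$ and $x'=\pi'\cdot X$ of a variable, $\pi^{-1}\Lambda(x)=\pi'^{-1}\Lambda(x')$.
- **(C3)** For every start node $z$, the terms $z$ and $z^+$ become similar when each node $p$ at which their traversal stops is replaced by $H(\Lambda(p))$.

**Lemma 6.2.** *Suppose that $P$ is solvable, and let $\theta$ be as in Lemma 4.3. Then all calls are proper, $\Lambda(u)=L(\theta(u))$ for every cut node $u$, and the algorithm accepts.*

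*Proof.* We follow the order of Phase 1. In an open class $\ell(u)=0$, so $L(\theta(u))$ is empty. Step (a) is correct by Lemma 2.5(1). In step (b), the entries of $\Lambda(u)=L(\theta(u))$ are atoms of $P$, so the calls are proper. By Lemmas 5.5 and 2.4, they produce $R_{u,\gamma(u)}L(\theta(u))=L(\theta(\gamma(u)))$.

Conditions (C1) and (C2) now hold because $\theta$ is a solution. By Lemma 4.2, we have $\theta(z)\simeq\theta(z^+)$, and also $\theta(p)\simeq\theta(\mathrm{nx}(p))$ at every stopping pair. So (C3) follows from Lemma 2.5(2). ∎

**Lemma 6.3.** *If the algorithm accepts, then $P$ is solvable.*

*Proof.* All occurrences of a variable lie in one class. We define $\theta$ class by class, from the bottom up, and prove two properties of each class $C$:

- **(i)** the values of all nodes of $C$ are similar;
- **(ii)** $L(\theta(u))=\Lambda(u)$ for every cut node $u\in C$.

If $C$ is open, map its variables to $\Box$. Both properties hold.

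Let $C$ be rigid. The values of its rigid nodes are already defined, because their proper descendants lie in lower classes. For these nodes, (ii) follows from step (a), the induction hypothesis and Lemma 2.5(1).

Let $p\in C$ be rigid. The pair $(p,p^+)$ is reached in some traversal. By (C3) and Lemma 2.4(2), the corresponding subterms of the two truncated terms are similar. These subterms have the form
$$K\big[H(\Lambda(q_1)),\dots,H(\Lambda(q_m))\big]\quad\text{and}\quad K'\big[H(\Lambda(q'_1)),\dots,H(\Lambda(q'_m))\big],$$
where $K$ and $K'$ are ground contexts with holes at the same positions, $q_i'=\mathrm{nx}(q_i)$, and each $[q_i]$ is below $C$. By induction, $\theta(q_i)\simeq\theta(q'_i)$, and the holes are filled with $\lfloor\theta(q_i)\rfloor$ and $\lfloor\theta(q'_i)\rfloor$. Lemma 2.5(2) gives $\theta(p)\simeq\theta(p^+)$. Since $p\mapsto p^+$ is a single cycle, all rigid nodes of $C$ have similar values.

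Now let $X$ be a variable of $C$. Choose one occurrence $x=\pi\cdot X$, and let $z$ be the junction whose run contains it. The lists $\Lambda(z)$ and $\Lambda(x)$ have the same length and the same sorts, and neither has repetitions. Choose a permutation $\rho$ with $\rho\Lambda(z)=\Lambda(x)$, and put
$$\theta(X)=\pi^{-1}\rho\cdot\theta(z).\tag{2}$$
Every occurrence $x'=\pi'\cdot X$ then has a value similar to $\theta(z)$. Its list is $\pi'\pi^{-1}\Lambda(x)$, which equals $\Lambda(x')$ by (C2). This completes the induction.

Finally, the two sides of an equation have similar values by (i), and these values have equal lists by (ii) and (C1). By Lemma 2.4(1), they are $\alpha$-equivalent. ∎

**Lemma 6.4.** *Let $W=\Phi$ if $P$ is solvable, and $W=\Psi$ otherwise. The algorithm can be implemented in time $O(n+W\log n)$ and space $O(n+W)$. It can also be implemented in time $O(n+vk)$.*

*Proof.* If $P$ is solvable, let $w(u)=|\mathrm{fa}(\theta(u))|$, with $\theta$ as in Lemma 4.3. Otherwise let $w(u)=B(u)$. In both cases $w$ is constant on classes, and its sum over the flexible nodes is $W$.

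*Sizes of lists and tables.* We claim that $|\Lambda(u)|\le w(u)$ and $|M_z|\le w(z)$. In the solvable case this follows from Lemma 6.2. In the other case, Jump enforces the bound on the tables. By induction, $\hat u$ has at most $\ell(u)$ atom leaves, so step (a) produces at most $B(u)$ distinct atoms. Step (b) preserves lengths. This proves the claim. Notice also that $W\le vk$ in both cases, since no list is longer than $k$.

*Step (a) and Phase 2.* Each flexible node accounts for at most three cut nodes, all in its own class. Hence the lists of the cut nodes that are not roots have total length at most $3W$. Each of these lists appears in one term $\hat u$, and so does each rigid node. The terms $\hat u$ therefore have total size $O(n+W)$, which also bounds the lists of the roots. By the remarks before Definition 6.1, the terms compared in (C3) have total size $O(n+W)$. By Lemma 2.4, step (a) and Phase 2 take time $O(n+W)$, apart from $O(W)$ applications of permutations in (C2).

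*Step (b).* This step makes at most $W$ direct calls to Step. The loop of Jump at $z$ is executed at most $w(z)$ times, and makes $r_z+1\le 2r_z$ calls to Step each time. The runs are disjoint, and each lies in the class of its junction. So the number of these calls is at most
$$\sum_z 2r_z\,w(z)\le 2W.$$
Each call to Step makes one call to Next, which makes at most one call to Jump.

The total cost is thus $O(n+W)$ plus $O(W)$ lookups of three kinds:

1. accessing a table $M_z$;
2. applying the permutation of a suspension, or its inverse, to an atom;
3. finding the nearest proper ancestor of $u$ that abstracts a given atom, where $u$ is a junction or is flexible.

After a lookup of the third kind, Next selects its case by comparing the depth of this ancestor with that of $\mathrm{jn}(u)$. Depths and $\mathrm{jn}$ are precomputed.

*First implementation.* Use balanced search trees for the tables $M_z$. Convert each list of swappings into tables for the permutation and its inverse, restricted to the atoms that the list mentions. With a reusable array this takes linear time. All these tables are sorted together by one bucket sort, and are then queried by binary search.

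For the third kind, traverse $P$ once, with a stack of abstractions for each atom. For each atom, record the times at which the top of its stack changes, together with the new top. There are $O(n)$ records, and a lookup is a binary search for the time at which $u$ was entered. Thus every lookup takes time $O(\log n)$, after $O(n)$ preprocessing.

*Second implementation.* Use arrays of length $k$ for the tables and the permutations. During the traversal, copy the tops of the $k$ stacks at each of the at most $2v$ nodes that are junctions or are flexible. This takes time $O(n+vk)$, after which every lookup takes constant time. ∎

Interleaving the two implementations, and using Lemmas 2.2, 6.2 and 6.3, we obtain our first result.

**Theorem 6.5.** *Nominal Unification, with or without freshness equations, can be decided by a deterministic algorithm that takes time*
$$O\big(n+\min\{\Phi\log n,\ vk\}\big)$$
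*on solvable problems, and time $O\big(n+\min\{\Psi\log n,\ vk\}\big)$ on unsolvable ones.*

When the algorithm accepts, the computed lists and the equations (2) describe a ground solution in triangular form.

**Corollary 6.6.** *The algorithm takes time:*

1. *$O(n+vw\log n)$, if some ground solution gives every variable at most $w$ free atoms;*
2. *$O(n+S\log n)$, if for some unifier $\langle\nabla,\sigma\rangle$ the problem $\sigma(P)$ has $S$ symbols, not counting permutations;*
3. *$O(n\log n)$, if no variable occurs twice, whether or not the problem is solvable.*

*Proof.* In case 1 we have $\Phi\le vw$. In case 2, the ground solution constructed in Lemma 2.2 has weight at most $S$. In case 3, if $\mu$ exists, it maps each variable either to a variable or to the skeleton of the subterm that faces it. These subterms are disjoint, so together they have at most $n$ atom leaves. Hence $\Psi\le n$, and in the solvable case $\Phi\le n$ by Lemma 4.3. ∎

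## 7. The Lower Bound

We first reduce a problem about permutations to nominal unification. Then we use permutations to evaluate circuits on many inputs at once.

**Definition 7.1.** A *permutation program* over a finite set $A$ is a sequence of lines. Each line is a *generator*, that is, an explicitly given permutation of $A$, or the product of two earlier lines, or the inverse of an earlier line. The value of the program is the value of its last line.

Fix one sort of atoms $\nu$, one sort of data $\delta$, and three symbols $\mathsf{at}:\nu\to\delta$, $\mathsf{lam}:\langle\nu\rangle\delta\to\delta$ and $\mathsf{pair}:\delta\times\delta\to\delta$. A problem over this signature is *simple* if it has no swappings and no freshness equations, and every variable occurs exactly twice.

**Lemma 7.2.** *Let a permutation program over $k$ points have $m$ lines, of which $r$ are generators. In time $O(m+rk)$ we can construct a simple problem, with $k$ atoms and $O(m)$ occurrences of variables, that is solvable if, and only if, the value of the program is the identity.*

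*Proof.* Regard $A=\{a_1,\dots,a_k\}$ as a set of atoms. Write $\langle t_1,\dots,t_j\rangle$ for nested pairs, with $\langle t\rangle=t$. Write $\vec a.t$ for $\mathsf{lam}(a_1.\cdots\mathsf{lam}(a_k.t))$.

A permutation $\rho$ of $A$ fixes all free atoms of $\vec a.s$, so $\vec a.s\approx\rho(\vec a).(\rho\cdot s)$. Therefore, for ground terms $s$ and $t$,
$$\vec a.s\approx\rho(\vec a).t\quad\text{iff}\quad t\approx\rho\cdot s.\tag{3}$$

Delete the lines on which the last one does not depend. A *use* of a line is an occurrence of it as an operand. The last line is given one special use $o$. For each use $e$, take two variables $U_e,V_e$ of sort $\delta$. If line $i$ has uses $e_1,\dots,e_j$, put
$$\mathbf U_i=\langle U_{e_1},\dots,U_{e_j}\rangle,\qquad \mathbf V_i=\langle V_{e_1},\dots,V_{e_j}\rangle .$$
Line $i$ contributes the following equations.

| Line $i$ | Equations |
|---|---|
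| generator $\rho$ | $\vec a.\mathbf U_i\approx^?\rho(\vec a).\mathbf V_i$ |
| product, with left operand $e$ and right operand $e'$ | $\mathbf U_i\approx^?U_{e'},\quad V_{e'}\approx^?U_e,\quad V_e\approx^?\mathbf V_i$ |
| inverse, with operand $e$ | $\mathbf U_i\approx^?V_e,\quad U_e\approx^?\mathbf V_i$ |

Finally, add $U_o\approx^?T$ and $V_o\approx^?T$, where $T=\langle\mathsf{at}(a_1),\dots,\mathsf{at}(a_k)\rangle$. There are at most $2m+1$ uses. Each variable occurs once in the tuple of its line and once where the line is used. So the problem is simple and has the stated size.

Let $\rho_i$ be the value of line $i$, and suppose that $\theta$ is a ground solution. We show by induction on $i$ that $\theta(\mathbf V_i)\approx\rho_i\cdot\theta(\mathbf U_i)$, or equivalently,
$$\theta(V_e)\approx\rho_i\cdot\theta(U_e)\quad\text{for every use $e$ of line $i$.}\tag{4}$$
For generators this is (3). For products and inverses it follows by substituting (4), for the operands, into the equations of the line. At the use $o$, (4) says that the value of the program fixes $T$. Hence that value is the identity.

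Conversely, suppose that the value is the identity. Set $\theta(U_o)=\theta(V_o)=T$, and process the lines backwards while maintaining (4). When line $i$ is reached, the variables of all its uses have values. With $s=\theta(\mathbf U_i)$, we then have $\theta(\mathbf V_i)\approx\rho_i\cdot s$.

- For a product $\rho_i=\rho\rho'$, set $\theta(U_{e'})=s$, $\theta(V_{e'})=\theta(U_e)=\rho'\cdot s$ and $\theta(V_e)=\rho_i\cdot s$.
- For an inverse, set $\theta(V_e)=s$ and $\theta(U_e)=\rho_i\cdot s$.
- For a generator, the equation holds by (3).

In each case the equations of line $i$ are satisfied, and (4) holds for its operands. ∎

A *quantified circuit* is a sentence $Q_1x_1\cdots Q_Nx_N\,C(x_1,\dots,x_N)$, where each $Q_j$ is $\exists$ or $\forall$, and $C$ is a circuit of $g\ge N$ gates over negation and binary conjunction. Its depth is unrestricted.

**Lemma 7.3.** *Given a quantified circuit and a splitting $N=N_1+N_2$, we can construct, in time $O((2^{N_1}+2^{N_2})g)$, a simple problem with $k=5\cdot2^{N_1}$ and $v=O(2^{N_2}g)$ that is solvable if, and only if, the sentence is false.*

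*Proof.* Consider the following permutations of $\{1,\dots,5\}$:
$$\zeta=(1\,2\,3),\qquad\beta=(1\,3\,5)(2\,4),\qquad\eta=(2\,4).$$
Write $[\rho,\rho']=\rho\rho'\rho^{-1}\rho'^{-1}$. We have $\beta\zeta\beta^{-1}=(3\,4\,5)$, $[\zeta,(3\,4\,5)]=(1\,4\,3)$ and $\eta(1\,4\,3)\eta^{-1}=\zeta$. Hence, for bits $b,b'$,
$$\eta\,[\zeta^{b},\beta\zeta^{b'}\beta^{-1}]\,\eta^{-1}=\zeta^{\,b\wedge b'}.\tag{5}$$

Let $A=\{0,1\}^{N_1}\times\{1,\dots,5\}$, and let $\zeta,\beta,\eta$ act on the second component. For $f:\{0,1\}^N\to\{0,1\}$ and $y\in\{0,1\}^{N_2}$, define a permutation of $A$ by
$$E_y(f):(x,i)\mapsto\big(x,\zeta^{f(x,y)}(i)\big).$$
A program *represents* $f$ if it has a line with value $E_y(f)$ for every $y$.

We use $2N_1+3$ generators. These are $\zeta$, $\beta$, $\eta$ and, for each $j\le N_1$, two more: the permutation $E_y(x_j)$, which does not depend on $y$, and the permutation $\varphi_j$ that flips the $j$-th bit of $x$. For $j>N_1$, the permutation $E_y(x_j)$ is $\zeta$ or $\zeta\zeta^{-1}$. So all the inputs can be represented. For the gates we have, using (5),
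$$E_y(\neg f)=\zeta\,E_y(f)^{-1},\qquad E_y(f\wedge f')=\eta\,\big[E_y(f),\beta E_y(f')\beta^{-1}\big]\,\eta^{-1}.$$

Let $f^{(j)}$ be $f$ with its $j$-th argument negated. If $j\le N_1$, then $E_y(f^{(j)})=\varphi_jE_y(f)\varphi_j$. Otherwise $E_y(f^{(j)})=E_{y'}(f)$, where $y'$ is $y$ with the corresponding bit flipped. Moreover, $\forall x_j\,f=f\wedge f^{(j)}$ and $\exists x_j\,f=\neg\forall x_j\neg f$.

Thus each gate and each quantifier costs $O(2^{N_2})$ lines. With $O(2^{N_2}g)$ lines we represent the constant function $f$ whose value is the truth value of the sentence. End the program with a line for $E_y(f)$, for any $y$. Its value is the identity exactly when the sentence is false. Now apply Lemma 7.2. ∎

**Theorem 7.4.** *Let $0<\lambda,\kappa\le1$ be rational, and let $0<\varepsilon\le\lambda+\kappa-1$. Suppose that simple problems with $v\le n^\lambda$ and $k\le n^\kappa$ can be decided in time $O(n^{\lambda+\kappa-\varepsilon})$. Then quantified circuits can be evaluated in time*
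$$2^{(1-\varepsilon/(\lambda+\kappa))N}\,g^{O(1)}.$$
*In particular, an $O(n^{2-\varepsilon})$ algorithm for Nominal Unification gives time $2^{(1-\varepsilon/2)N}g^{O(1)}$.*

*Proof.* Apply Lemma 7.3 with $N_1=\lfloor\kappa N/(\lambda+\kappa)\rfloor$, so that $N_2\le\lambda N/(\lambda+\kappa)+1$. The resulting problem has size $O(2^{N/(\lambda+\kappa)}g)$. Pad it with a trivial ground equation, using no new atoms, to size
$$n=\Theta\big(2^{N/(\lambda+\kappa)}g^{1/\lambda}\big).$$
If the hidden constant is large enough, then $k\le n^\kappa$ and $v\le n^\lambda$. The construction takes time $O(n)$ and the decision takes time $O(n^{\lambda+\kappa-\varepsilon})$. Both are within the stated bound. ∎

Hence, unless exhaustive search for quantified circuits can be improved exponentially, the bound $n+vk$ has the optimal worst-case exponent for every such relation between $n$, $v$ and $k$.

Much smaller savings would also have consequences. Williams [2013] proves the following. Suppose that there is a superpolynomial function $h$ such that, for every $c$, satisfiability of circuits with $N$ inputs and $N^c$ gates can be decided in deterministic time $2^N\mathrm{poly}(N^c)/h(N)$. Then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.

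**Corollary 7.5.**

1. *Let $0<\varepsilon\le1$. If Nominal Unification reduces in time $O(n^{2-\varepsilon})$ to a problem decidable in linear time, then quantified circuits can be evaluated in time $2^{(1-\varepsilon/2)N}g^{O(1)}$. By [Qian 1996], this applies to any such reduction to Higher-Order Pattern Unification.*
2. *If Nominal Unification can be decided in deterministic time $n^2/(\log n)^{\omega(1)}$, then $\mathsf{NEXP}\not\subseteq\mathsf{P/poly}$.*

*Proof.* In 1, the reduction yields an $O(n^{2-\varepsilon})$ algorithm, and Theorem 7.4 applies. For 2, use the construction with $\lambda=\kappa=1$ and existential quantifiers only. Then $n=\Theta(2^{N/2}g)$, so satisfiability is decided in time $2^Ng^2/N^{\omega(1)}$. ∎

## 8. Conclusions

Up to a logarithmic factor, a solvable nominal unification problem can be solved in time linear in its size and in the number of atoms that its variable occurrences are forced to contain. Neither the total number of atoms nor the size of the instantiated terms enters this bound. The worst case remains quadratic. Under the assumption of Section 7 this exponent cannot be lowered, either for the problem or for its reduction to pattern unification. Under the same assumption there is a sharp boundary: problems with one occurrence of each variable take time $O(n\log n)$, whereas two occurrences already exclude time $O(n^{2-\varepsilon})$. We do not know whether the logarithm in Theorem 6.5 can be removed.
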